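# Large Time Behavior of the Zero Dispersion Limit of the KdV Hierarchy: Sharp Conditions for a Single Phase

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the zero dispersion limit of the $m$-th equation of the KdV hierarchy, $m\ge2$, with smooth initial values decreasing from $1$ to $0$. To each tail of the initial values we attach a number and an explicit threshold. If both numbers are on the favorable side of their thresholds, then at large times the limit obeys three Whitham equations on one interval and a Burgers type equation elsewhere. If either is strictly on the other side, zones with two or more phases recur at arbitrarily large times. The first alternative holds for every $m\ge 2$ when the initial values have finitely many inflection points. We also give a concavity condition that excludes multiple phases at all times.

## § 1 Introduction

The KdV equation is the case $m=1$ of a hierarchy of integrable equations
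$$u_t+C_mu^mu_x+\cdots+\epsilon^{2m}\partial_x^{2m+1}u=0,\qquad C_m=\frac{2^m(2m+1)!!}{m!},\tag{1.1}$$
in which the omitted terms carry positive powers of $\epsilon$. When $\epsilon\to0$ with the initial values $u_0(x)$ held fixed, the weak limit of the solution is determined by a minimization problem [9, 10, 18]. Where the support of the minimizer is one interval, the limit obeys the Burgers type equation
$$u_t+c(u)u_x=0,\qquad c(u)=C_mu^m.\tag{1.2}$$
Where the support has one gap, its end points obey the Whitham equations
$$u_{it}+\mu_i(u_1,u_2,u_3)u_{ix}=0,\qquad i=1,2,3,\tag{1.3}$$
with the speeds (2.15). A support with $g$ gaps leads to $2g+1$ equations and is said to have $g$ phases.

Our subject is the number of phases that survive at large times when $u_0$ is decreasing and
$$u_0(-\infty)=1,\qquad u_0(+\infty)=0.\tag{1.4}$$
We write $f$ for the inverse function of $u_0$.

For the KdV equation, Tian proved that there is never more than one phase if $f'''<0$ [15], and that generic data leave a single phase at large times [16]. Grava [3] bounded the number of phases in terms of higher derivatives of $f$. Pierce and Tian [12] obtained the large time result for $m=2$, assuming $f'''<0$ near $u=0$ and $u=1$. They identified three steps of their proof that depend on $m=2$. For $m>2$ they later solved the problem with a pure step as initial data [13], extending the KdV solution of Gurevich and Pitaevskii [6]. A large time result for higher order equations and generic data was announced in the abstract [17], which precedes [12], but we know of no published proof for $m>2$.

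We treat all $m\ge2$, and we determine which tails lead to a single phase, apart from two borderline cases. The answer depends on numbers $\kappa_-$ and $\kappa_+$ defined in (3.1). The first involves a derivative of $f$ of order $3/2$, and the second only a first derivative. A single phase remains if
$$\kappa_->m\quad\text{and}\quad\kappa_+<4^m.$$
Multiple phases keep returning if either inequality is strictly reversed. The data of [12] have $\kappa_-=\infty$ and $\kappa_+=0$, so the result is new also for $m=2$. A related sensitivity of large time behavior to the data was found by Kuijlaars and McLaughlin [8] for the continuum limit of the Toda lattice.

The method of [12], which comes from [4, 5], constructs the solution by continuation from an edge. We start instead from the minimizer and count its gaps directly. The main tool is a half derivative of the effective potential. It must decrease somewhere in a gap, and a convexity property then prevents any later gap from closing. As in [12], we take the variational description of the weak limit as given. Our theorems are statements about the minimizer.

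Section 2 collects the properties of the minimization problem, and Section 3 states the results. Gaps are counted in Section 4. The two edges are located in Section 5, and the equations (1.2) and (1.3) are verified in Section 6. Section 7 shows that the thresholds are sharp.

## § 2 A Minimization Problem

Throughout, $u_0$ is smooth, $u_0'<0$, (1.4) holds, and
$$\int_0^\infty\sqrt{u_0}\,dx<\infty.\tag{2.1}$$
Condition (2.1) is implicit in [12]. The minimizer is sought there in $L^1$, and at $t=0$ its norm is $\int_x^\infty\sqrt{u_0}$. By (2.1), $f/\sqrt u$ is integrable near $0$. Since $f$ is monotone, $\sqrt u f\to0$, and $f$ is square integrable near $0$.

The Abel transform
$$\mathcal A\varphi(\xi)=\int_0^\xi\frac{\varphi(u)\,du}{2\sqrt{\xi-u}}$$
satisfies $\mathcal A\mathcal A\varphi=\frac\pi4\int_0^\xi\varphi$. Put
$$H(u)=x-tc(u)-f(u),\qquad\theta=\mathcal Af,\qquad\Theta(\xi)=\frac{\theta(\xi)}{\sqrt\xi}=\int_0^1\frac{f(r\xi)\,dr}{2\sqrt{1-r}},$$
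$$a(\xi)=\mathcal AH(\xi)=\sqrt\xi\,\big[x-4^mt\xi^m-\Theta(\xi)\big].\tag{2.2}$$
The function $\theta$ is smooth on $(0,1)$ and tends to $0$ at $0$. Since $\Theta$ is decreasing and $\Theta/\sqrt\xi$ is integrable near $0$, the derivative $\theta'$ is integrable near $0$.

In the variable $\xi=\eta^2$, with $d\nu=\psi\,d\eta$, the Lax–Levermore problem of [12, § 2] is to minimize
$$Q(\nu)=\frac12\int G\nu\,d\nu+\int a\,d\nu,\qquad G(\xi,\zeta)=\frac1\pi\log\left|\frac{\sqrt\xi+\sqrt\zeta}{\sqrt\xi-\sqrt\zeta}\right|,\tag{2.3}$$
where $G\nu=\int G(\cdot,\zeta)\,d\nu(\zeta)$. We admit all positive measures on $(0,1)$ of finite energy $\|\nu\|^2=\int G\nu\,d\nu$. In the situation of Theorem 3.1 the minimizer turns out to have an $L^1$ density.

The kernel is $1/\pi$ times the Green function of $\Omega=\mathbb C\setminus(-\infty,0]$. We use three classical facts [2].

* The positive measures of finite energy on a relatively closed set are complete in the energy norm, and convergence in energy implies weak convergence (Cartan's theorem).
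* If $\tau\ge0$ has finite energy, $h\ge0$ is superharmonic, and $G\tau\le h$ on the support of $\tau$, then $G\tau\le h$ in $\Omega$ (the domination principle).
* A segment is thin at none of its points.

Define
$$k_\nu(u)=\frac2\pi\int_{(u,1)}\frac{d\nu(\zeta)}{\sqrt{\zeta-u}},\qquad E=H+k_\nu,\qquad v=a+G\nu.$$
Since $\pi G(\xi,\zeta)=\int_0^{\min(\xi,\zeta)}[(\xi-u)(\zeta-u)]^{-1/2}du$, we have
$$G\nu=\mathcal Ak_\nu,\qquad v=\mathcal AE,\qquad Q(\nu)=\frac\pi8\int_0^1(k_\nu^2+2Hk_\nu)\,du.\tag{2.4}$$
The Abel integral for $v$ can be restarted at any $b\in(0,\xi)$:
$$v(\xi)=\int_b^\xi\frac{E(u)\,du}{2\sqrt{\xi-u}}+\frac1\pi\int_0^b\frac{\sqrt{\xi-b}}{\sqrt{b-\zeta}}\,\frac{v(\zeta)}{\xi-\zeta}\,d\zeta.\tag{2.5}$$
This classical formula follows from Fubini's theorem and
$$\frac1\pi\int_u^b\frac{d\zeta}{(\xi-\zeta)\sqrt{(b-\zeta)(\zeta-u)}}=\frac1{\sqrt{(\xi-b)(\xi-u)}}.$$
The kernel in the last term of (2.5) is positive and has integral less than $1$.

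From now on $\nu$ is the minimizer, $S\subset[0,1)$ is its support, and $K=\{\xi\in[0,1):v(\xi)=0\}$.

**Lemma 2.1.** *For all $x$ and $t\ge0$ there is a unique minimizer. It is characterized by $v\ge0$ and $S\subset K$, and it is weakly continuous in $(x,t)$. Moreover:*

1. *If $H>0$ on $(b,1)$, then $K\subset[0,b]$.*
2. *The point $0$ is an accumulation point of $S$.*
3. *The function $v$ is continuous on $[0,1)$. If $p<1$ is an end point of a component of $(0,1)\setminus S$, then $v(\xi)=O(|\xi-p|)$ in that component.*

Proof: Choose $b<b_1<1$ with $H>0$ on $(b,1)$. By (2.4), minimizing over measures on $(0,b_1]$ amounts to projecting $-H$ onto a closed convex cone in $L^2(0,b_1)$. The projection exists and is Lipschitz in $(x,t)$.

Frostman's variational argument [14, Chapter I] gives $v\le0$ on the support and $v\ge0$ quasi-everywhere on $(0,b_1]$. By non-thinness the second inequality holds everywhere on $(0,b_1]$. Since $E\ge H$, formula (2.5) gives $v>0$ on $(b,1)$. Any measure with $v\ge0$ and $S\subset K$ is the unique minimizer, because
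$$Q(\tau)-Q(\nu)=\tfrac12\|\tau-\nu\|^2+\int v\,d\tau.$$

If $\nu$ vanished near $0$, then $E\to-\infty$ at $0$, and $v$ would be negative there. This proves part 2.

The kernel $G(\xi,\zeta)$ is convex in $\log\xi$ on either side of $\zeta$. Hence $G\nu$ is convex in $\log\xi$ on each component of $(0,1)\setminus S$. By monotone convergence it is continuous up to the end points in $S$, where it equals $-a$. Thus $G\nu$ lies between $-a$ and its chords, which gives part 3. ∎

We next introduce the signed densities that solve the equality $v=0$ on a prescribed interval. Their use is familiar from balayage methods [7]. For $0<\xi<b<1$ let
$$\sigma_b(\xi)=\frac{-H(b)}{2\sqrt{b-\xi}}+\frac12\int_\xi^b\frac{H'(u)\,du}{\sqrt{u-\xi}}.\tag{2.6}$$
Then $k_{\sigma_b}=-H$ on $(0,b)$, so $a+G\sigma_b=0$ on $[0,b]$. We can write
$$2\sqrt{b-\xi}\,\sigma_b(\xi)=-H(b)+A_b(\xi)-tb^mB(\xi/b),\tag{2.7}$$
where
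$$A_b(\xi)=\int_\xi^b\sqrt{\frac{b-\xi}{u-\xi}}\,|f'(u)|\,du\ \ge\ f(\xi)-f(b),\tag{2.8}$$
$$B(\xi)=\sqrt{1-\xi}\int_\xi^1\frac{c'(u)\,du}{\sqrt{u-\xi}}=4^m(2m+1)(1-\xi)\sum_{j=0}^{m-1}\binom{2j}{j}\frac{\xi^{m-1-j}}{4^j}.\tag{2.9}$$
The last expression is obtained by repeated integration by parts.

The numbers $\binom{2j}j4^{-j}$ decrease, so every coefficient of $B$ except the leading one is positive. For $m\ge2$, Descartes' rule shows that $B$ has a unique maximum point $u^*$ in $[0,1]$, and that $0<u^*<1$. This is the point $u^*$ of [13]. We set
$$B^*=B(u^*),\qquad M=\max_{[0,1]}|C_m-B|.$$

**Lemma 2.2.**

1. *If $S\subset[0,b]$, then either $\nu=\sigma_b$, or $\sigma_b<0$ at some point where $v>0$.*
2. *If $\sigma_b\ge0$ and $H>0$ on $(b,1)$, then $\nu=\sigma_b$ and $K=[0,b]$.*

Proof: In part 1, $G(\nu-\sigma_b)=v$ on $[0,b]$, so $\|\nu-\sigma_b\|^2=-\int v\sigma_b\,d\xi$. In part 2, $\sigma_b$ satisfies the conditions of Lemma 2.1 by (2.4). ∎

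The support shrinks as $x$ increases, a property known from [9] and, for general external fields, from [1]. We need the following version.

**Lemma 2.3.** *Let tildes refer to $(\tilde x,\tilde t)$. If $\tilde x-x>M|\tilde t-t|$, then*
$$0\le\tilde v-v\le\tilde a-a,\qquad\tilde K\subset S.$$
*In particular, $v$ is jointly continuous in $(\xi,x,t)$.*

Proof: The density
$$\omega(\xi)=\frac{\tilde x-x-(\tilde t-t)(C_m-B(\xi))}{2\sqrt{1-\xi}}$$
is positive, and $G\omega=\tilde a-a$ on $(0,1)$ by the computation behind (2.7). On $S$ we have $G\nu=-a\le G\tilde\nu+G\omega$. On $\tilde S$ we have $G\tilde\nu=-\tilde a\le G\nu$. The domination principle extends both inequalities to $\Omega$.

The function $G\tilde\nu+G\omega-G\nu$ is therefore nonnegative. It is superharmonic in the connected set $\Omega\setminus S$, and it is not harmonic near $1$. So it is positive there, and $\tilde v>0$ on $(0,1)\setminus S$. ∎

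We close this section by relating two-interval supports to (1.3). The formulae are those of the hodograph method of Grava and Tian [4]. We include a derivation because we need them starting from the minimizer.

Given $0<u_3<u_2<u_1<1$, let $R(z)=\sqrt{(z-u_1)(z-u_2)(z-u_3)}$, positive for $z>u_1$ and cut along $\Gamma=(-\infty,u_3]\cup[u_2,u_1]$. Extend $a'$ by zero to the negative axis, and put
$$I[\varphi]=\frac1{\pi i}\int_\Gamma\frac{\varphi(\zeta)\,d\zeta}{R_+(\zeta)},\qquad\Phi(\xi)=-I\left[\frac{a'(\zeta)-a'(\xi)}{\zeta-\xi}\right].\tag{2.10}$$
The function $\Phi$ is smooth in $\xi\in(0,1)$ and in all parameters. Cauchy's formula gives $I[(\zeta-z)^{-1}]=1/R(z)$, and hence $I[1]=0$. Subtracting a constant from $\varphi$ before differentiating, we find
$$\partial_{u_i}I[\varphi]=\frac12I\left[\frac{\varphi(\zeta)-\varphi(u_i)}{\zeta-u_i}\right],\qquad\partial_{u_i}(R\Phi)=-\frac{R(\xi)\,\Phi(u_i)}{2(\xi-u_i)}.\tag{2.11}$$
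Let $P_n$ be the polynomial determined by
$$P_n/R=z^{n-1/2}+O(z^{-3/2}),\qquad\int_{u_3}^{u_2}\frac{P_n}{R}\,d\xi=0.\tag{2.12}$$

**Lemma 2.4.** *Suppose $K=[0,u_3]\cup[u_2,u_1]$. Then*
$$v'=R\Phi\ \text{ off }K,\qquad d\nu=-iR_+\Phi\,d\xi\ \text{ on }K,\tag{2.13}$$
$$I[a']=0,\qquad I[\zeta a']=0,\qquad\int_{u_3}^{u_2}R\Phi\,d\xi=0.\tag{2.14}$$
*Suppose this holds on an open set of $(x,t)$, with $u_i$ continuous and $\Phi(u_i)\ne0$ for $i=1,2,3$. Then the $u_i$ are smooth and solve (1.3) with*
$$\mu_i=4^m(2m+1)\,P_m(u_i)/P_0(u_i).\tag{2.15}$$

Proof: Since $k_\nu=-H$ on $(0,u_3)$, the total mass $\frac12\int k_\nu u^{-1/2}du$ of $\nu$ is finite. Let
$$F(z)=\frac1{\pi\sqrt z}\int\frac{\sqrt\zeta\,d\nu(\zeta)}{z-\zeta},\qquad\mathcal C(z)=I\left[\frac{a'(\zeta)}{\zeta-z}\right].$$
Off $K$ we have $v'=a'-F$. In the interior of $K$ we have $F_\pm=a'\mp i\nu$ as distributions. Therefore $F/R-\mathcal C$ is analytic except at $0,u_1,u_2,u_3$, and it vanishes at infinity.

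Near these four points the function is $O(|\operatorname{Im}z|^{-3/2})$, so it has at most simple poles. There is no pole at $0$, because both terms are $o(1/|z|)$ along the imaginary axis. A pole at $u_i$ would make $|v|$ comparable to $|\xi-u_i|^{1/2}$ on the side outside $K$, contrary to Lemma 2.1. Hence $F=R\,\mathcal C$, which gives (2.13). The first two equations of (2.14) express $F/R=O(z^{-3})$. The third expresses $v(u_2)=v(u_3)$.

By (2.11), at a solution the $i$-th column of the Jacobian matrix of (2.14) is
$$-\frac12\Phi(u_i)\left(1,\ u_i,\ \int_{u_3}^{u_2}\frac{R\,d\xi}{\xi-u_i}\right)^{T}.$$
If $\sum w_i=\sum u_iw_i=0$, then $\sum w_i/(\xi-u_i)$ is a constant multiple of $R^{-2}$. Since $\int_{u_3}^{u_2}d\xi/R\ne0$, the columns are independent. The Implicit Function Theorem now shows that the $u_i$ are smooth.

If $a'$ is replaced by $\zeta^{n-1/2}$ on the positive axis, $\Phi$ becomes the polynomial part of $z^{n-1/2}/R$ at infinity. Together with (2.11), this shows that $R\,\partial_xv'$ and $R\,\partial_tv'$ are polynomials. They are identified by $v'=a'-F$ and the last equation of (2.14):
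$$R\,\partial_xv'=\tfrac12P_0,\qquad R\,\partial_tv'=-\tfrac12\,4^m(2m+1)P_m.$$
At $\xi=u_i$ the left sides are $u_{ix}$ and $u_{it}$ times the same nonzero factor $-\frac12\Phi(u_i)\prod_{l\ne i}(u_i-u_l)$. Also $P_0(u_i)\neq0$, since the only zero of $P_0$ lies in $(u_3,u_2)$. This gives (1.3). ∎

## § 3 Main Theorems

The two tails of $u_0$ enter through
$$\kappa_-=\liminf_{\xi\to1}\frac{\theta''(\xi)}{\theta'(\xi)},\qquad\kappa_+=\limsup_{x\to+\infty}x\,\big|\partial_xc(u_0(x))\big|=\limsup_{u\to0}\frac{f(u)c'(u)}{|f'(u)|}.\tag{3.1}$$
We show below that $\theta'\to-\infty$ as $\xi\to1$, so $\kappa_-$ is well defined.

**Theorem 3.1.** *Let $m\ge2$, $\kappa_->m$ and $\kappa_+<4^m$. There are a time $T$ and Lipschitz functions $x^-(t)<x^+(t)$ such that the following hold for $t>T$.*

1. *For $x^-(t)<x<x^+(t)$ we have $S=[0,u_3]\cup[u_2,u_1]$ with $0<u_3<u_2<u_1<1$. The $u_i$ are smooth and solve the Whitham equations (1.3).*
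2. *For all other $x$ we have $S=[0,u]$ with $x=f(u)+tc(u)$. In the open regions $x<x^-(t)$ and $x>x^+(t)$, the function $u$ is a smooth solution of (1.2).*
3. *At the trailing edge $x^-(t)$, $u_1$ tends to $u$, and $u_2,u_3$ have a common limit $u^-(t)$. As $t\to\infty$,*
$$x^-(t)/t\to C_m-B^*,\qquad u^-(t)\to u^*,\qquad u(x^-(t),t)\to1.$$
4. *At the leading edge $x^+(t)$, $u_3$ tends to $u$, and $u_1,u_2$ have a common limit $u^+(t)$. As $t\to\infty$,*
$$x^+(t)=\sup_{1/2\le\xi<1}\big[4^mt\xi^m+\Theta(\xi)\big]+o(1),\qquad u^+(t)\to1,\qquad u(x^+(t),t)\to0.$$

For $m=2$ we have $B=40(1-\xi)(1+2\xi)$. Hence $u^*=1/4$ and $C_2-B^*=-15$, in agreement with [11, 12]. For $m=3$ we have $u^*=(2+\sqrt{10})/12$.

**Theorem 3.2.** *Let $m\ge1$, and suppose $\kappa_-<m$ or $\kappa_+>4^m$. Then for every $T$ there is a nonempty open subset of $\{t>T\}$ on which $S$ has at least two gaps.*

The borderline cases $\kappa_-=m$ and $\kappa_+=4^m$ are not decided here.

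**Theorem 3.3.** *Let $m\ge1$. If $u^{1-m}f'(u)$ is concave on $(0,1)$, then $S$ has at most one gap for all $x$ and all $t\ge0$.*

For $m=1$ this is the bound of [15]. The hypothesis holds for every $m$ when $u_0=\frac12(1-\tanh x)$, since then $u^{1-m}f'=-1/[2u^m(1-u)]$.

To interpret $\kappa_-$ we use an elementary lemma.

**Lemma 3.4.** *Let $\varphi$ be smooth on $(0,1)$ and integrable near $0$, and let $j\ge1$. Suppose $\varphi^{(j)}\le0$ near $1$ and $\varphi^{(j-1)}\to-\infty$ at $1$. Then $\Psi=\mathcal A\varphi$ satisfies $\Psi^{(j)}\to-\infty$ and $\Psi^{(j-1)}=o(\Psi^{(j)})$ as $\xi\to1$.*

Proof: Fix $b$ close to $1$. Integration by parts gives, as $\xi\to1$,
$$\Psi^{(j)}=\int_b^\xi\frac{\varphi^{(j)}(u)\,du}{2\sqrt{\xi-u}}+O(1),\qquad\Psi^{(j-1)}=\int_b^\xi\varphi^{(j)}(u)\sqrt{\xi-u}\,du+O(1).$$
The first integral is at most $\frac12[\varphi^{(j-1)}(\xi)-\varphi^{(j-1)}(b)]$, which tends to $-\infty$. The ratio of the second integral to the first lies in $[0,2(1-b)]$, and $b$ can be taken arbitrarily close to $1$. ∎

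Taking $\varphi=f$ and $j=1$ gives
$$\theta'\to-\infty,\qquad\theta=o(\theta')\qquad\text{as }\xi\to1.\tag{3.2}$$
If $\kappa_->0$, then $\theta''<0$ near $1$. Taking $\varphi=\theta$ and $j=2$ then gives
$$f=o(f')\qquad\text{as }u\to1.\tag{3.3}$$

**Corollary 3.5.**

1. *If $u_0''$ does not change sign for large positive $x$ or for large negative $x$, then Theorem 3.1 applies for every $m\ge2$.*
2. *If $xu_0'(x)$ does not tend to $0$ as $x\to-\infty$, then Theorem 3.2 applies for every $m\ge1$.*

Proof: In part 1, $u_0$ is convex near $+\infty$. So $x|u_0'(x)|\le2u_0(x/2)\to0$, and $\kappa_+=0$. Also $f$ is concave near $1$, so $f'\to-\infty$. Lemma 3.4 with $j=2$ gives $\kappa_-=\infty$.

In part 2, $xu_0'=f/f'$ violates (3.3), so $\kappa_-\le0$. ∎

If $f'''<0$ near $0$ and $1$, then $f''$ is monotone there, and part 1 applies. Thus Theorem 3.1 contains the main theorem of [12].

## § 4 Gaps in the Support

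For $0<u<1$ define
$$D(u)=H'(u)+\frac1\pi\int_{(u,1)}\frac{d\nu(\zeta)}{(\zeta-u)^{3/2}}\in(-\infty,+\infty].\tag{4.1}$$
If $\nu$ has no mass in $(p,q)$, then $E$ is smooth on $[p,q)$ and $E'=D$ there.

We call $(p,q)$ a *hole* if $0<p<q\le1$, $\nu((p,q))=0$ and $v(p)=0$. A hole is *closed* if also $q<1$ and $v(q)=0$. Every gap of $S$ or of $K$ is a closed hole.

### § 4.1 Opening and closing a gap

**Lemma 4.1.** *Let $(p,q)$ be a hole.*

1. *We have $D(p)\ge0$.*
2. *If $D>D(p)$ on $(p,q)$, the hole is not closed.*
3. *If $v\equiv0$ on $[0,p]$, then $E(p)=0$ and $v=\frac23D(p)(\xi-p)^{3/2}+O((\xi-p)^{5/2})$ as $\xi\downarrow p$.*

Proof: Formula (2.5) with $b=p$ gives $Y:=v/\sqrt{\xi-p}=Y_1+Y_2$, where
$$Y_1(\xi)=\int_0^1\frac{E(p+r(\xi-p))}{2\sqrt{1-r}}\,dr,\qquad Y_2(\xi)=\frac1\pi\int_0^p\frac{v(\zeta)\,d\zeta}{\sqrt{p-\zeta}\,(\xi-\zeta)}.$$
The function $Y_2$ is convex and nonincreasing, and
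$$Y_1'(\xi)=\int_0^1\frac{r\,D(p+r(\xi-p))}{2\sqrt{1-r}}\,dr,\qquad Y_1'(p)=\tfrac23D(p).$$
By Lemma 2.1, $Y\ge0$ and $Y(p+)=0$. Hence
$$Y'(p+)=\tfrac23D(p)+Y_2'(p+)\ge0,$$
which proves part 1.

If $D>D(p)$ on $(p,q)$, then $Y_1'>Y_1'(p)$ and $Y_2'\ge Y_2'(p+)$ there. So $Y$ is strictly increasing and cannot vanish at $q$. In part 3 we have $Y_2\equiv0$, and the claim is the Taylor expansion of $Y_1$. ∎

**Lemma 4.2.** *If $p\in K$ and $v\not\equiv0$ on $(0,p)$, then $D(\xi_1)<0$ at some $\xi_1<p$ with $v(\xi_1)>0$.*

Proof: Let $v$ attain its maximum over $[0,p]$ at $\bar\xi$, and let $(p',q')$ be the gap of $K$ containing $\bar\xi$. Suppose $D\ge0$ on this gap, so that $E$ is nondecreasing there.

Apply (2.5) with $b=\bar\xi$ and $\xi=q'$. The left side vanishes and the last term is positive, so $E(\bar\xi)<0$. Thus $E<0$ on $(p',\bar\xi)$. Now (2.5) with $b=p'$ and $\xi=\bar\xi$ gives $v(\bar\xi)<\max_{[0,p]}v$, a contradiction. ∎

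Suppose $\nu((p,q))=0$. For $0<u<q$ define
$$N=e+n,\qquad e(u)=\frac{|f'(u)|}{c'(u)},\qquad n(u)=\frac1{\pi c'(u)}\int_{[q,1)}\frac{d\nu(\zeta)}{(\zeta-u)^{3/2}}.$$
Then
$$D=c'(N-t)\ \text{ on }[p,q),\qquad D\ge c'(N-t)\ \text{ on }(0,p).\tag{4.2}$$
The logarithm of $u^{1-m}(\zeta-u)^{-3/2}$ has second derivative at least $3/2$. Consequently
$$n''\ge n.\tag{4.3}$$

**Remark:** *Inequality (4.3) holds for every $m$. It takes over the role of the linearity of $c'$ in [12].*

**Proof of Theorem 3.3.** By hypothesis $e$ is convex. Suppose $(p_1,q_1)$ and $(p,q)$ are gaps of $S$ with $q_1\le p$.

If $v\equiv0$ on $(0,p)$, then $E\equiv0$ on $(p_1,q_1)$. The function $N$ of that gap is then constant there. But it is strictly convex by (4.3), a contradiction.

Otherwise, take the function $N$ of the gap $(p,q)$. Lemmas 4.1 and 4.2 and (4.2) give $N(\xi_1)<t\le N(p)$ for some $\xi_1<p$. Being convex, $N$ is strictly increasing on $[p,q)$. Since $c'$ is nondecreasing, $D>D(p)$ on $(p,q)$. This contradicts Lemma 4.1. ∎

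### § 4.2 Three ranges of the spectral variable

For general data $e$ is not convex. Away from $0$ and $1$, however, the convexity of $n$ dominates when $t$ is large.

**Lemma 4.3.** *Fix $0<\delta_0<1-\delta<1$. The following hold for all large $t$, uniformly in $x$. Let $\nu((p,q))=0$, $\delta_0\le p\le1-\delta$ and $D(p)\ge0$.*

1. *We have $N''>0$ at each point $u<q$ of $[\delta_0,1-\delta/2]$ where $N\ge t$.*
2. *If $N'(p)\ge0$, then $D>D(p)$ on $(p,q)$.*
3. *If $D(\xi_1)<0$ for some $\xi_1\in[\delta_0,p)$, then $N'(p)\ge0$.*

Proof: Let $M_1$ bound $e$, $|e'|$ and $|e''|$ on $[\delta_0,1-\delta/2]$. Where $N\ge t$, (4.3) gives $N''\ge n-M_1\ge t-2M_1$. This proves part 1.

For part 2, note that $N(p)\ge t$ and $N'(p)\ge0$. By part 1, $N$ increases strictly from $p$ up to $\min(q,1-\delta/2)$. Further, $n(p)\ge t-M_1$ and $n'(p)\ge-M_1$. By convexity, $n''\ge n\ge t-2M_1$ on $(p,q)$. So for $1-\delta/2\le u<q$ and large $t$,
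$$N(u)\ge n(u)\ge n(p)-M_1+(t-2M_1)\frac{\delta^2}8>n(p)+M_1\ge N(p).$$
Thus $N>N(p)\ge t$ on all of $(p,q)$, and part 2 follows from (4.2).

In part 3 we have $N(\xi_1)<t\le N(p)$. By part 1, the maximum of $N$ on $[\xi_1,p]$ is not attained in the interior. It is therefore attained at $p$. ∎

Near $\xi=1$ we adapt the classical convexity criterion for a connected support [14, Chapter IV], using the variable $s=\xi^m$. Let
$$\Lambda=\xi^2\partial_\xi^2-(m-1)\xi\partial_\xi=m^2s^2\partial_s^2,\qquad\Lambda\xi^j=j(j-m)\xi^j.$$
By (2.2), $\Lambda(a/\sqrt\xi)=-\Lambda\Theta$. By (3.2), as $\xi\to1$,
$$\Lambda\Theta=\xi^{3/2}\theta''-m\xi^{1/2}\theta'+\frac{2m+1}4\xi^{-1/2}\theta=|\theta'|\left(m+o(1)-\xi^{3/2}\frac{\theta''}{\theta'}\right).\tag{4.4}$$

**Lemma 4.4.** *If $\kappa_->m$, there is $\delta\in(0,1/4)$ such that, with $J=[1-\delta,1)$,*
$$\Lambda(v/\sqrt\xi)\ge-\Lambda\Theta>0\quad\text{on }J\setminus S,\qquad\Lambda\Theta<0\quad\text{on }J,\tag{4.5}$$
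*for all $x$ and $t$. No closed hole lies in $J$. The set $K\cap J$ is empty, a point, or an interval contained in $S$.*

Proof: By (4.4), $\Lambda\Theta<0$ near $1$. We have
$$\frac{G(\xi,\zeta)}{\sqrt\xi}=\frac2\pi\sum_{j\ge0}\frac{\zeta^{j+1/2}\xi^{-j-1}}{2j+1}\quad(\xi>\zeta),\qquad\frac{G(\xi,\zeta)}{\sqrt\xi}=\frac2{\pi\sqrt\zeta}\sum_{j\ge0}\frac{(\xi/\zeta)^j}{2j+1}\quad(\xi<\zeta).\tag{4.6}$$
The operator $\Lambda$ makes each term of the first series positive. It turns the second into a positive multiple of
$$\sum_{j\ge0}\frac{j(j-m)}{2j+1}r^j,\qquad r=\xi/\zeta>\xi,$$
and this sum tends to $+\infty$ as $r\to1$. Hence (4.5) holds for small $\delta$.

Thus $v/\sqrt\xi$ is strictly convex in $s$ on any interval of $J$ that carries no mass. Being nonnegative, it cannot vanish at both ends of such an interval. The remaining assertions follow. ∎

Near $\xi=0$ we use the mass that lies higher in the spectrum.

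**Lemma 4.5.** *Let $0<y<4^m$. There are $\delta_0,\rho>0$ such that $\nu((\delta_0,1))\ge\rho t$ for all large $t$ and all $x\le yt$. If $m\ge2$, we can choose $\delta_0$ so that in addition $D>0$ on $(0,\delta_0]$.*

Proof: Choose a compact interval $L\subset(1/2,1)$ and $\rho_1>0$ with $\sqrt\xi(4^m\xi^m-y)\ge3\rho_1$ on $L$. Choose $\delta_0<1/2$ with $4^m\delta_0^{m+1/2}\le\rho_1$. Let $\nu_-$ and $\nu_+$ be the parts of $\nu$ on $(0,\delta_0]$ and $(\delta_0,1)$, and let $p=\max(S\cap[0,\delta_0])$.

For $\xi\in L$ we have $G\nu_-(\xi)\le G\nu_-(p)\le-a(p)$. Since $v(\xi)\ge0$,
$$G\nu_+(\xi)\ge a(p)-a(\xi)\ge t\sqrt\xi\,(4^m\xi^m-y)-4^mt\,\delta_0^{m+1/2}-O(1)\ge\rho_1t.$$
Integrate over $L$. As $\int_LG(\xi,\zeta)\,d\xi$ is bounded in $\zeta$, the first claim follows. It remains true, with the same $\rho$, when $\delta_0$ is decreased.

For $u\le\delta_0$, (4.1) gives $D(u)\ge t[\rho/\pi-c'(\delta_0)]$. This is positive for small $\delta_0$ when $m\ge2$. ∎

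**Remark:** *Here $m\ge2$ is used through $c'(0)=0$. This is why a condition on the first derivative suffices for the right tail.*

### § 4.3 The number of gaps at large times

From here to the end of Section 6 we assume the hypotheses of Theorem 3.1, unless stated otherwise. Fix $\delta$ as in Lemma 4.4. Then fix $y_0,y_1$ with
$$\kappa_+<y_1<y_0<4^m,\qquad y_0>4^m(1-\delta)^m.$$
Finally, fix $\delta_0$ from Lemma 4.5 with $y=y_0$. Let $t$ be large. We distinguish two cases.

*Case A: $x\le y_0t$.* Here $D>0$ on $(0,\delta_0]$.

Suppose $(p,q)$ is a closed hole with $v\not\equiv0$ on $(0,p)$. Lemma 4.4 gives $p<1-\delta$. Lemma 4.2 gives $\xi_1<p$ with $D(\xi_1)<0$, and necessarily $\xi_1>\delta_0$. Since $D(p)\ge0$, parts 3 and 2 of Lemma 4.3 yield $D>D(p)$ on $(p,q)$. This contradicts Lemma 4.1.

Hence $K$ has at most two components, and the second lies in $S$ unless it is a point.

*Case B: $x\ge y_0t$.* Define $w=w(t)$ by $f(w)=y_1t$, so that $w\to0$ as $t\to\infty$. For $u\le w$, the inequality $\kappa_+<y_1$ gives
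$$|f'(u)|>f(u)c'(u)/y_1\ge tc'(u).$$
Therefore $D\ge H'>0$ on $(0,w]$.

Fix $\delta_1<1/2$ with $c(\delta_1)<y_0-y_1$. On $(w,\delta_1]$ we have $H>0$, so $v>0$ there by (2.5). On $[\delta_1,1-\delta]$ we have
$$v\ge a\ge\sqrt\xi\,\big[t(y_0-4^m(1-\delta)^m)-\Theta(\delta_1)\big]>0.$$
Thus $K\cap[0,1-\delta]\subset[0,w]$, and this set is an interval by Lemma 4.2. The rest of $K$ is described by Lemma 4.4.

In both cases the first component of $K$ lies in $S$. Indeed, on a subinterval without mass we would have $E\equiv0$, and hence $D\equiv0$. In Case B this contradicts $D>0$. In Case A it is excluded on $(0,\delta_0]$ by Lemma 4.5, on $[\delta_0,1-\delta]$ by part 1 of Lemma 4.3, and on $J$ by Lemma 4.4.

We record the outcome.

**Theorem 4.6.** *For all large $t$ and all $x$, the set $K$ has at most two components. Each component of positive length is contained in $S$.*

## § 5 Trailing and Leading Edges

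### § 5.1 The trailing edge

**Lemma 5.1.** *Consider a sequence with $t\to\infty$, $b\to1$, $H(b)=0$ and $\ell:=\liminf|f(b)|/t\ge B^*$. For each neighborhood of $u^*$, eventually $\sigma_b>0$ on $(0,b)$ outside that neighborhood. If $\ell>B^*$, eventually $\sigma_b>0$ on all of $(0,b)$.*

Proof: By (3.3), we can fix $\xi_2<1$ such that on $[\xi_2,1)$
$$f<0,\qquad B\le B^*/4,\qquad|f'|\ge4c'(1)|f|/B^*.$$
For $\xi\le\xi_2$, (2.7) and (2.8) give, uniformly,
$$2\sqrt{b-\xi}\,\sigma_b(\xi)\ge|f(b)|-tB(\xi)-o(t).$$
This proves both claims in that range.

Now let $\xi_2<\xi<b$. Eventually $|f(b)|>tB^*/2$. If $|f(\xi)|\le|f(b)|/2$, then
$$A_b(\xi)\ge|f(b)|/2>tB^*/4\ge tb^mB(\xi/b),$$
so $\sigma_b(\xi)>0$. If $|f(\xi)|>|f(b)|/2$, then $|f'|>tc'(1)$ on $(\xi,b)$. So $H'>0$ there, and $\sigma_b(\xi)>0$ by (2.6). ∎

Define
$$x^-(t)=\sup\{x:\ K\supset[0,1-\delta]\}.$$
Take $x=yt$ with $y<C_m-B^*$, and let $b$ be the largest zero of $H$. Then $b\to1$ and $|f(b)|/t\to C_m-y>B^*$. Lemmas 5.1 and 2.2 give $K=[0,b]$ for large $t$. Hence
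$$\liminf_{t\to\infty}x^-(t)/t\ge C_m-B^*.\tag{5.1}$$
Since $v\ge a$, the supremum is finite. By Lemma 2.3 it is attained and is Lipschitz in $t$. By Lemma 4.4 and Theorem 4.6, $S=K$ is a single interval for all $x\le x^-(t)$.

At $x=x^-(t)$ write $K=[0,b]$. Lemma 2.2 gives $\nu=\sigma_b\ge0$. Lemma 4.1, applied to the hole $(b,1)$, gives $H(b)=0$ and $H'(b)\ge0$. The last inequality says $|f'(b)|\ge tc'(b)$. Since $b\ge1-\delta$, it forces $b\to1$.

The weight in (2.8) tends to $1$ as $u,b\to1$, and $|f'|$ is not integrable at $1$. Therefore $A_b(u^*)=|f(b)|(1+o(1))$. The inequality $\sigma_b(u^*)\ge0$ now gives
$$|f(b)|\ge t(B^*-o(1)).\tag{5.2}$$
As $x^-=tc(b)-|f(b)|$, (5.1) and (5.2) show that $x^-/t\to C_m-B^*$.

Fix a large $t$ and let $x\downarrow x^-(t)$. By monotonicity and weak continuity, the supports increase to a dense subset of $[0,b]$. They do not contain $[0,1-\delta]$, although $b>1-\delta$. By Theorem 4.6 they have the form $[0,u_3]\cup[u_2,u_1]$ with $u_3<1-\delta$. Moreover $u_1\to b$, and $u_2,u_3$ tend to a common limit $u^-\in(0,b)$.

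By Lemma 2.2, $\sigma_{u_1}$ is negative somewhere in $(u_3,u_2)$. In the limit, $\sigma_b(u^-)\le0$. Then (5.2) and Lemma 5.1 show that $u^-\to u^*$ as $t\to\infty$. This proves the following.

**Theorem 5.2.** *For large $t$, $S=K$ is one interval when $x\le x^-(t)$, and part 3 of Theorem 3.1 holds.*

### § 5.2 The leading edge

For $0<b<1$ define
$$X_b(t)=\sup\{x:\ K\cap[b,1)\ne\emptyset\},\qquad Z_b(t)=K\cap[b,1)\ \text{ at }x=X_b(t).$$
The next lemma holds for all $m\ge1$ and needs no assumption on $\kappa_\pm$.

**Lemma 5.3.** *The function $X_b$ is Lipschitz, and*
$$f(b)-Mtb^m\le X_b(t)\le4^mt+\Theta(b).\tag{5.3}$$
*The set $Z_b(t)$ is nonempty and compact, and $S\subset[0,b]$ at $x=X_b(t)$. As $t\to\infty$ along $x=X_b(t)$,*
$$X_b/t\to4^m,\qquad\min Z_b\to1,\qquad\max S\to0,\qquad\int\sqrt\zeta\,d\nu\to0.$$

Proof: If $\xi\in K\cap[b,1)$, then $a(\xi)\le0$, so
$$x\le4^mt\xi^m+\Theta(b).\tag{5.4}$$
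This gives the upper bound in (5.3).

For the lower bound, let $x<f(b)-Mtb^m$ and suppose $p=\max S\le b$. By (2.7) and (2.8),
$$2\sqrt{p-\xi}\,\sigma_p(\xi)\ge f(\xi)-x+tp^m[C_m-B(\xi/p)]>0.$$
Hence $\nu=\sigma_p$, and Lemma 4.1 gives $H(p)=0$. But $H(p)\le x-f(b)<0$, a contradiction.

Lemmas 2.1 and 2.3 show that $X_b$ is Lipschitz and that $Z_b$ is nonempty and compact. Weak continuity gives $\nu((b,1))=0$ at $x=X_b$.

Let $x=yt$ with $4^mb^m<y<4^m$. On any fixed interval $[\varepsilon,b]$ we have $v\ge a>0$ for large $t$. Lemma 4.5 then forces mass above $b$. Hence $X_b/t\to4^m$. The same positivity gives $\max S\to0$, and (5.4) gives $\min Z_b\to1$.

For large $t$ it follows that $-H\le f-t$ on $(0,\max S)$. The identity $\int v\,d\nu=0$ reads $\int k_\nu^2=-\int Hk_\nu$. So
$$\|k_\nu\|_{L^2}\le\|(f-t)^+\|_{L^2}\to0.$$
Finally, $\int\sqrt\zeta\,d\nu=\frac\pi4\int k_\nu$. ∎

By (4.6), the last two limits in the lemma imply that, along $x=X_b(t)$,
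$$G\nu/\sqrt\xi\to0\quad\text{and}\quad\Lambda(G\nu/\sqrt\xi)\to0\qquad\text{uniformly on }[1/2,1).\tag{5.5}$$

We return to the hypotheses of Theorem 3.1 and set $x^+(t)=X_{1-\delta}(t)$. For large $t$, all $x\ge x^+(t)$ belong to Case B. If $x>x^+$, then $K=[0,u]$ with $u\le w(t)$.

At $x=x^+$, the set $K\cap J$ carries no mass. By Lemma 4.4 it is a single point $u^+$, and $u^+\to1$ by Lemma 5.3. So $K=[0,u]\cup\{u^+\}$ and $S=[0,u]$. In particular $x^-<x^+$.

The minimum of $v/\sqrt\xi$ on $[1/2,1)$ is zero at $x=x^+$. With (2.2) and (5.5), this gives the formula for $x^+$ in Theorem 3.1.

If $x^-<x<x^+$, then $u^+\in S$ by Lemma 2.3, while $K\not\supset[0,1-\delta]$. A measure of finite energy has no atoms, so $S$ has no isolated points. Theorem 4.6 therefore gives two components of positive length. As $x\uparrow x^+$, they decrease to $[0,u]$ and $\{u^+\}$. We have proved the following.

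**Theorem 5.4.** *For large $t$, $S$ is one interval when $x\ge x^+(t)$. For $x^-(t)<x<x^+(t)$,*
$$S=K=[0,u_3]\cup[u_2,u_1],\qquad0<u_3<u_2<u_1<1,\qquad u_3<1-\delta<u_1.$$
*Part 4 of Theorem 3.1 holds.*

## § 6 Analysis of Zero and Single Phase Solutions

By Lemmas 2.1 and 2.3, $K$ is upper semicontinuous and $S$ is lower semicontinuous in $(x,t)$. The two sets coincide in each of the three open regions cut out by $x^\pm(t)$, and the number of components is constant in each region. Hence all end points are continuous there. It remains to show that they are nondegenerate.

### § 6.1 Zero phases: $x\le x^-(t)$ and $x\ge x^+(t)$

Here $S=[0,u]$. Lemma 4.1 gives $H(u)=0$ and $H'(u)=D(u)\ge0$.

For $x\ge x^+$, Case B gives $H'(u)>0$. For $x\le x^-$ we have $u\in J$. If $H'(u)=0$, then $v=\int_u^\xi H(\zeta)\,d\zeta/(2\sqrt{\xi-\zeta})$ and its first two derivatives tend to $0$ as $\xi\downarrow u$. This contradicts (4.5).

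So $H'(u)>0$ in both regions. The Implicit Function Theorem applied to $x=f(u)+tc(u)$ gives the next result.

**Theorem 6.1.** *Part 2 of Theorem 3.1 holds for large $t$.*

### § 6.2 Single phase: $x^-(t)<x<x^+(t)$

By Lemma 2.4, it suffices to prove $\Phi(u_i)\ne0$ for $i=1,2,3$.

*End points above $1-\delta$.* If $\Phi(u_i)=0$, then by (2.13), $v$, $v'$ and $v''$ tend to zero as $\xi\to u_i$ from outside $K$. This contradicts (4.5). The argument covers $u_1$ always, and $u_2$ when $u_2>1-\delta$.

*The end point $u_3$.* By (2.13) and part 3 of Lemma 4.1, we must show $D(u_3)>0$. This is known in Case B, and in Case A when $u_3\le\delta_0$.

In the remaining case suppose $D(u_3)=0$, and take the function $N$ of the gap $(u_3,u_2)$. If $N'(u_3)<0$, then $D$, $E$ and $v$ are all negative immediately to the right of $u_3$, which is impossible. If $N'(u_3)\ge0$, Lemma 4.3 gives $D>D(u_3)$ on the gap, contrary to Lemma 4.1.

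*The end point $u_2$, when $u_2\le1-\delta$.* This occurs only in Case A. Suppose $\Phi(u_2)=0$. By (2.13), the density is $|R|\Phi$ to the right of $u_2$, and $v'=-|R|\Phi$ to the left. A simple zero of $\Phi$ would make either the density or $v$ negative. So $\Phi'(u_2)=0$ as well, and $v$ is $C^3$ near $u_2$.

Abel inversion gives
$$E(u)=\frac2\pi\frac d{du}\int_0^u\frac{v(\zeta)\,d\zeta}{\sqrt{u-\zeta}},$$
so $E$ is $C^2$ near $u_2$. Just to the right of $u_2$ it equals $-\frac1\pi\int_{u_3}^{u_2}v(\zeta)(u-\zeta)^{-3/2}d\zeta$. Hence
$$E'(u_2)>0,\qquad E''(u_2)<0.\tag{6.1}$$
By Lemma 4.2 there is $\xi_1\in(u_3,u_2)$ with $D(\xi_1)<0$, and $\xi_1>\delta_0$. By (6.1), $D$ is positive and strictly decreasing on some interval $[p,u_2)$ with $p>\xi_1$. This contradicts parts 3 and 2 of Lemma 4.3.

**Theorem 6.2.** *Part 1 of Theorem 3.1 holds for large $t$.*

Theorems 5.2, 5.4, 6.1 and 6.2 together prove Theorem 3.1.

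## § 7 Recurrence of Multiple Phases

We now prove Theorem 3.2. It suffices to find, with $t_1$ arbitrarily large, a point $(x_1,t_1)$ at which there are
$$0<\xi'<q'<\xi''<q''<1,\qquad v(\xi')>0,\quad v(\xi'')>0,\quad q',q''\in K.\tag{7.1}$$
Indeed, let $(x,t)$ be close to $(x_1,t_1)$ with $x_1-x>M|t-t_1|$. By Lemma 2.3, $S$ contains $0$, $q'$ and $q''$, but not $\xi'$ or $\xi''$. Such points $(x,t)$ form a nonempty open set.

**Lemma 7.1.** *If $Z_b(t_0)\subset[b,\xi_0)$ with $\xi_0<1$, then for some $t_1>t_0$ the set $Z_b(t_1)$ meets both $[b,\xi_0]$ and $[\xi_0,1)$.*

Proof: Consider the times $t\ge t_0$ at which $Z_b(t)$ meets $[b,\xi_0]$, and those at which it meets $[\xi_0,1)$. Both sets are closed by Lemmas 2.1, 2.3 and 5.3, and together they cover $[t_0,\infty)$. The first contains $t_0$. The second contains all large $t$, but not $t_0$. By connectedness they have a common point. ∎

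Fix $T$, as large as we please, so that for $t\ge T$ and $x=X_{1/2}(t)$,
$$v(1/2)>0,\qquad|\Lambda(G\nu/\sqrt\xi)|<1\ \text{ on }[1/2,1).\tag{7.2}$$
This is possible by Lemma 5.3 and (5.5).

### § 7.1 The left tail: $\kappa_-<m$

By (4.4), there is $\xi_0\in(\max Z_{1/2}(T),1)$ with $\Lambda\Theta(\xi_0)>1$. For $t\ge T$ and $x=X_{1/2}(t)$, (7.2) gives $\Lambda(v/\sqrt\xi)<0$ at $\xi_0$. So $\xi_0$ is not a local minimum point of $v/\sqrt\xi$, and $v(\xi_0)>0$.

By Lemma 7.1, at some $t_1>T$ the set $Z_{1/2}(t_1)$ has points on both sides of $\xi_0$. Then (7.1) holds with $\xi'=1/2$ and $\xi''=\xi_0$.

### § 7.2 The right tail: $\kappa_+>4^m$

Fix $y\in(4^m,\kappa_+)$. There are arbitrarily small $b$ with $f(b)c'(b)>y|f'(b)|$. For such $b$ put $t_0=f(b)/y$. Then
$$H'(b)=|f'(b)|-tc'(b)<0\qquad\text{for }t\ge t_0.\tag{7.3}$$
If $b$ is small enough, then $t_0>T$, and (5.3) gives
$$X_b(t_0)\ge t_0(y-Mb^m)>4^mt_0+\Theta(1/2)\ge X_{1/2}(t_0).$$
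Hence $Z_b(t_0)\subset[b,1/2)$.

By Lemma 7.1, at some $t_1>t_0$ the set $Z_b(t_1)$ meets both $[b,1/2]$ and $[1/2,1)$. Take $x_1=X_b(t_1)$. Since $x_1\ge X_{1/2}(t_1)$, (7.2) and Lemma 2.3 give $v(1/2)>0$.

If $v(b)=0$, then $(b,1)$ would be a hole, and Lemma 4.1 would give $H'(b)\ge0$, contrary to (7.3). So $v(b)>0$, and (7.1) holds with $\xi'=b$ and $\xi''=1/2$. This completes the proof of Theorem 3.2. ∎

## References

[1] V. S. Buyarov and E. A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, *Sb. Math.* 190 (1999), 791–802.

[2] J. L. Doob, *Classical Potential Theory and Its Probabilistic Counterpart*, Springer, 1984.

[3] T. Grava, From the solution of the Tsarev system to the solution of the Whitham equations, arXiv:nlin/0007016.

[4] T. Grava and F.-R. Tian, The generation, propagation, and extinction of multiphases in the KdV zero-dispersion limit, *Comm. Pure Appl. Math.* 55 (2002), 1569–1639.

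[5] T. Grava and F.-R. Tian, Large parameter behavior of equilibrium measures, arXiv:math-ph/0506040.

[6] A. V. Gurevich and L. P. Pitaevskii, Nonstationary structure of a collisionless shock wave, *Soviet Phys. JETP* 38 (1974), 291–297.

[7] A. B. J. Kuijlaars and P. D. Dragnev, Equilibrium problems associated with fast decreasing polynomials, *Proc. Amer. Math. Soc.* 127 (1999), 1065–1074.

[8] A. B. J. Kuijlaars and K. T.-R. McLaughlin, Long time behavior of the continuum limit of the Toda lattice, and the generation of infinitely many gaps from $C^\infty$ initial data, *Comm. Math. Phys.* 221 (2001), 305–333.

[9] P. D. Lax and C. D. Levermore, The small dispersion limit of the Korteweg–de Vries equation I, II, III, *Comm. Pure Appl. Math.* 36 (1983), 253–290, 571–593, 809–829.

[10] P. D. Lax, C. D. Levermore and S. Venakides, The generation and propagation of oscillations in dispersive initial value problems and their limiting behavior, in *Important Developments in Soliton Theory*, Springer, 1993, 205–241.

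[11] V. U. Pierce and F.-R. Tian, Self-similar solutions of the non-strictly hyperbolic Whitham equations, *Commun. Math. Sci.* 4 (2006), 799–822.

[12] V. Pierce and F.-R. Tian, Large time behavior of the zero dispersion limit of the fifth order KdV equation, arXiv:nlin/0608066.

[13] V. U. Pierce and F.-R. Tian, Self-similar solutions of the non-strictly hyperbolic Whitham equations for the KdV hierarchy, arXiv:0704.2527.

[14] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[15] F.-R. Tian, Oscillations of the zero dispersion limit of the Korteweg–de Vries equation, *Comm. Pure Appl. Math.* 46 (1993), 1093–1129.

[16] F.-R. Tian, On the initial value problem of the Whitham averaged system, in *Singular Limits of Dispersive Waves*, Plenum, 1994.

[17] F.-R. Tian, The large time behavior of the zero dispersion limit of the higher order KdV, AMS meeting abstract 1016-35-272, 2006.

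[18] S. Venakides, The zero dispersion limit of the Korteweg–de Vries equation for initial potentials with non-trivial reflection coefficient, *Comm. Pure Appl. Math.* 38 (1985), 125–155.
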